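\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\ea}{\epsilon_a}
\newcommand{\eb}{\epsilon_b}
\newcommand{\ec}{\epsilon_c}
\newcommand{\ed}{\epsilon_d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Classification of the primitive association schemes\\ of type $A_M$ for $M\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
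\maketitle

\begin{abstract}
The primitive symmetric association schemes which are multivariate $P$-polynomial of type $A_M$ on a simplex are classified up to isomorphism, for every rank $M\geq 3$ and every diameter. They are the extensions, in the sense of Delsarte, of primitive $M$-class schemes with equal intersection numbers. The same list is obtained from the $Q$-polynomial property alone. For these schemes the two properties are therefore equivalent, which is the higher rank analog of a conjecture of Bannai and Ito, and the eigenvalues are always Griffiths polynomials. No group action, bispectrality or genericity is assumed. Examples show that the statement fails in rank two and for imprimitive schemes.
\end{abstract}

\begin{center}
\textbf{MSC2020:} 05E30; 33C50; 33C80
\end{center}

\section{Introduction}

This article determines the primitive association schemes that lie behind the Leonard pairs of type $A_M$, for $M\geq3$.

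Leonard's theorem \cite{Leo} expresses the eigenvalues of a $P$- and $Q$-polynomial association scheme through the $q$-Racah polynomials and their limits. Its algebraic form is the classification of the Leonard pairs \cite{Ter}. In the program of Bannai and Ito \cite{BI}, this theorem is a step towards two further goals. One is to classify the schemes themselves. The other is the conjecture that a primitive scheme with sufficiently many classes is $P$-polynomial if and only if it is $Q$-polynomial \cite[p.~312]{BI}.

Both questions make sense in higher rank. Iliev and Terwilliger \cite{IT} proposed to replace the path that indexes the eigenspaces of a Leonard pair by a discrete simplex, in which two points are adjacent when they differ by a root of $A_M$. Multivariate $P$- and $Q$-polynomial schemes were defined in \cite{BCPVZ,BKZZ1}. With a classification of these objects in view, Cramp\'e and Zaimi \cite{CZ} introduced the factorized $A_M$-Leonard pairs and constructed families of them for $M=2$. Bannai, Kurihara, Zhao and Zhu \cite[Section 7]{BKZZ2} then defined the $A_M$ multivariate $P$- and $Q$-polynomial schemes and showed that each of them carries an $A_M$-Leonard pair. The work on the schemes has so far consisted mainly in establishing polynomial structures for particular families: Delsarte's extensions \cite{BKZZ1,BCVZZ}, the non-binary Johnson and attenuated space schemes \cite{BKZZ2}, the generalized Johnson schemes \cite{Kur} and, on a different domain, the shells of the Grassmann scheme \cite{Zhu}.

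We answer both questions in type $A_M$ for all $M\geq3$, with no restriction on the diameter (Theorem \ref{thm:main}). A primitive scheme is $P$-polynomial of type $A_M$ if and only if it is $Q$-polynomial of type $A_M$, and this happens exactly when it is an extension of primitive $M$-class schemes. The hypothesis is thus only one half of a Leonard pair. For $M=1$, the $P$-polynomial half describes all the primitive distance-regular graphs. For $M\geq 3$, the recurrence relations alone force the polynomials to be the multivariate Krawtchouk polynomials of Griffiths \cite{Gri}, and the difference relations come as a consequence.

The proof is guided by a theorem of Gallai \cite{Gal}: if the edges of a finite complete graph are partitioned into at least three connected spanning subgraphs, then some triangle has its edges in three different parts. We prove a version of this statement for structure constants, and then show that such triangles make the recurrence relations rigid. To pass from the parameters to the scheme we use Egawa's characterization of the Hamming graphs \cite{Ega}. It is the only external result in the proof, apart from basic facts on schemes.

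The material is arranged as follows. Section \ref{sec:as} recalls association schemes, table algebras and extensions. Section \ref{sec:def} defines the schemes of type $A_M$, states the classification and lists the constraints imposed by commutativity. These constraints are solved in two stages: Section \ref{sec:rainbow} shows that three-colored triangles are abundant, and Section \ref{sec:rec} computes all the recurrence coefficients. The schemes and their polynomials are identified in Section \ref{sec:class}. Section \ref{sec:ex} shows by examples that the hypotheses are needed, and Section \ref{sec:out} collects some open questions.

\section{Association schemes and extensions}\label{sec:as}

We recall here some standard material (see \cite{BI,BCN}). All schemes in this paper are symmetric.

An association scheme on a finite set $X$ is a family of nonzero symmetric $0/1$ matrices $A_i$, with $A_0=I$, whose sum is the all-ones matrix $J$ and whose real span is closed under multiplication. This span has a second basis formed by the primitive idempotents $E_j$, with $E_0=J/|X|$. The scheme is \emph{primitive} if all the graphs $A_i$ with $i\neq0$ are connected. The two bases can be treated at once with the following special case of a notion of \cite{AB}.

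\begin{defi}
A \emph{table algebra} is a commutative associative real algebra with a finite basis $(B_i)$, $B_0=1$, whose structure constants are non-negative and satisfy
\[
\tau(B_iB_j)=0\quad (i\neq j)\,,\qquad \tau(B_i^2)>0\,,
\]
where $\tau$ denotes the coefficient of $B_0$. The element $B_i$ is \emph{connected} if the graph on the index set which joins $j$ and $l$ when $\tau(B_iB_jB_l)\neq0$ is connected.
\end{defi}

Multiplication operators are self-adjoint for the scalar product $\tau(fg)$. Hence a table algebra has a basis of primitive idempotents $\pi_j$, attached to its real characters $\chi_j$ by
\begin{equation}\label{eq:idem}
\pi_j=\tau(\pi_j)\sum_i\frac{\chi_j(B_i)}{\tau(B_i^2)}\,B_i\,.
\end{equation}
By the Perron--Frobenius theorem, exactly one character $\chi_0$ is positive on the basis. The basis is \emph{standard} if $\chi_0(B_i)=\tau(B_i^2)$ for all $i$. There is a unique way to make it standard by positive rescalings.

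A scheme gives two table algebras with standard bases: $(A_i)$ with the matrix product, and $(|X|E_j)$ with the entrywise product. Their structure constants are the intersection numbers and the Krein parameters. If the scheme is primitive, then in both algebras every basis element other than the unit is connected \cite[Section II.9]{BI}.

For positive integers $M$ and $N$, let
\begin{equation}
\cD=\{\alpha\in\bZ_{\geq0}^M\ :\ |\alpha|\leq N\}\,,\qquad |\alpha|=\alpha_1+\dots+\alpha_M\,.
\end{equation}
We put $\alpha_0=N-|\alpha|$ and $\alpha!=\alpha_1!\cdots\alpha_M!$, and we write $\epsilon_1,\dots,\epsilon_M$ for the unit vectors.

Let $\cY$ be a table algebra with basis $y=(y_0,\dots,y_M)$. For $\alpha\in\cD$, let $m_\alpha(y)$ be the sum of the tensors $y_{a_1}\otimes\dots\otimes y_{a_N}$ in which each index $a\in\{0,\dots,M\}$ occurs $\alpha_a$ times. With this basis, the algebra $S^N(\cY)$ of symmetric tensors is a table algebra. Its basis is standard if $y$ is standard. If instead $y$ is normalized by $y_ay_b=\delta_{ab}/N+\sum_{c=1}^Mp_{abc}\,y_c$ for $a,b\geq 1$, then the elements $P_\alpha=\alpha!\,m_\alpha(y)$ satisfy
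\begin{equation}\label{eq:ext}
P_{\ea}P_\alpha=P_{\alpha+\ea}+\sum_{b,c=1}^Mp_{abc}\,\alpha_b\,P_{\alpha-\eb+\ec}+\alpha_a\Big(1-\frac{|\alpha|-1}{N}\Big)P_{\alpha-\ea}\,.
\end{equation}
Here and below, terms with an index outside $\cD$ are omitted.

\begin{defi}
Let $\fY_1,\dots,\fY_N$ be schemes with $M$ classes and the same intersection numbers, and let $A^{(i)}_0,\dots,A^{(i)}_M$ be the matrices of $\fY_i$. Their \emph{extension} is the scheme with matrices
\begin{equation}\label{eq:extA}
A_\alpha=\sum A^{(1)}_{a_1}\otimes\dots\otimes A^{(N)}_{a_N}\qquad(\alpha\in\cD)\,,
\end{equation}
where the sum runs over the words in which each $a$ occurs $\alpha_a$ times.
\end{defi}

The matrices \eqref{eq:extA} span a copy of $S^N(\cY)$, where $\cY$ is the common table algebra of the $\fY_i$. When the $\fY_i$ are all equal, this is the extension of Delsarte \cite[Section 2.5]{Del}, also called a generalized Hamming scheme \cite{God}.

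\section{Definitions and properties}\label{sec:def}

\subsection{Schemes of type $A_M$}

The indices $1,\dots,M$ are called \emph{colors} and are denoted by $a,b,c,d,e$. The support $\supp\alpha$ is the set of colors $a$ with $\alpha_a>0$. As in \cite{CZ}, two points of $\cD$ are \emph{adjacent} if their difference is $0$, $\pm\ea$ or $\ea-\eb$.

\begin{defi}\label{def:type}
A table algebra is \emph{of type $A_M$} on $\cD$ if its basis is labeled as $(B_\alpha)_{\alpha\in\cD}$, with $B_0=1$, in such a way that
\begin{itemize}
\item[(i)] $B_{\ea}B_\alpha$ is a linear combination of the $B_\beta$ with $\beta$ adjacent to $\alpha$;
\item[(ii)] $B_\alpha$ is a polynomial of total degree at most $|\alpha|$ in $B_{\epsilon_1},\dots,B_{\epsilon_M}$.
\end{itemize}
It is \emph{connected} if $B_{\epsilon_1},\dots,B_{\epsilon_M}$ are connected. A scheme is \emph{$P$-polynomial} (resp.\ \emph{$Q$-polynomial}) \emph{of type $A_M$} if the table algebra $(A_i)$ (resp.\ $(|X|E_j)$) is of type $A_M$.
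\end{defi}

\begin{rema}\label{rem:ii}
Assume (i). For $|\alpha|<N$, consider the $M\times M$ matrix of the coefficients of $B_{\alpha+\eb}$ in $B_{\ea}B_\alpha$. If these matrices are invertible, then (ii) follows by induction. For a scheme which is $P$- or $Q$-polynomial on $\cD$ with respect to a monomial order, they are triangular with nonzero diagonal \cite[Propositions 2.15 and 2.16]{BKZZ1}. So Definition \ref{def:type} covers the $A_M$ multivariate $P$- and $Q$-polynomial schemes of \cite{BKZZ2}, and it does not require a monomial order. It also covers every $S^N(\cY)$: multiplication by $m_{\ea}$ changes one tensor factor, and the above matrices are diagonal with entries $\alpha_a+1$.
\end{rema}

We can now state the classification. The case $N=1$ is left out, since it contains every scheme with $M$ classes.

\begin{theo}\label{thm:main}
Let $M\geq3$ and $N\geq2$. For a symmetric association scheme $\fX$, the following statements are equivalent:
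\begin{itemize}
\item[(a)] $\fX$ is primitive and $P$-polynomial of type $A_M$ on $\cD$;
\item[(b)] $\fX$ is primitive and $Q$-polynomial of type $A_M$ on $\cD$;
\item[(c)] $\fX$ is isomorphic to the extension of $N$ primitive schemes with $M$ classes and the same intersection numbers.
\end{itemize}
In case (a), the isomorphism identifies the given labeling with that of \eqref{eq:extA}.
\end{theo}

\subsection{Leading forms}

Until the end of Section \ref{sec:rec}, $\cA$ is a connected table algebra of type $A_M$ on $\cD$, with $M\geq3$ and $N\geq2$. Let $x_a$ be the positive multiple of $B_{\ea}$ with $\tau(x_a^2)=1$. Let $H$ be the span of the $x_a$, and let $(\xi_a)$ be the basis of linear forms on $H$ dual to $(x_a)$. We put
\[
p_{abc}=\tau(x_ax_bx_c)\geq0\,,\qquad p_{bc}=\sum_ap_{abc}\,\xi_a\,.
\]

\begin{lemm}\label{lem:lead}
There are elements
\[
x_{a,k}=x_a-\sum_{b\neq a}\rho_{ab}(k)\,x_b\qquad(0\leq k<N)\,,\qquad \rho_{ab}(k)\geq0\,,\quad\rho_{ab}(0)=0\,,
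\]
and positive multiples $P_\alpha$ of $B_\alpha$, such that $P_\alpha=\prod_a\prod_{k<\alpha_a}x_{a,k}$ up to terms of lower degree. For $|\mu|<N$, the elements $x_{1,\mu_1},\dots,x_{M,\mu_M}$ form a basis of $H$.
\end{lemm}

\begin{proof}
For $n\leq N$, the monomials of degree at most $n$ in the $x_a$ span the same space as the $B_\alpha$ with $|\alpha|\leq n$. By a count of dimensions they are independent. So each $B_\alpha$ has a leading form $\overline B_\alpha$ of degree $|\alpha|$ in the polynomial ring on $H$, and these forms are independent.

Let $|\mu|<N$. The space $H\overline B_\mu$ has dimension $M$ and lies in the span of the $\overline B_{\mu+\ea}$. Therefore $\overline B_{\mu+\ea}=w_a(\mu)\overline B_\mu$ for a basis $(w_a(\mu))_a$ of $H$. For $a\neq b$ and $|\mu|\leq N-2$ we get
\[
w_a(\mu+\eb)\,w_b(\mu)=w_b(\mu+\ea)\,w_a(\mu)\,.
\]
By unique factorization, $w_a(\mu+\eb)$ is proportional to $w_a(\mu)$. So the line spanned by $w_a(\mu)$ depends only on $\mu_a$. Since $w_a(k\ea)$ and the $x_b$ with $b\neq a$ form a basis, the line of $w_a(k\ea)$ contains a unique element $x_{a,k}$ whose coefficient on $x_a$ is $1$.

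This defines $P_\alpha$ as a multiple of $B_\alpha$. Up to terms of lower degree,
\[
x_aP_{k\ea}=P_{(k+1)\ea}+\sum_{b\neq a}\rho_{ab}(k)P_{k\ea+\eb}\,,\qquad \prod_aP_{\alpha_a\ea}=P_\alpha\,.
\]
The structure constants are non-negative. Hence the $P_{k\ea}$, and then all the $P_\alpha$, are positive multiples of basis elements, and $\rho_{ab}(k)\geq0$.
\end{proof}

We abbreviate $\rho_{ab}=\rho_{ab}(1)$.

\subsection{Constraints on the recurrence coefficients}

Put $h_\alpha=\tau(P_\alpha^2)>0$, and define linear forms $\ell(\alpha,\beta)$ on $H$ by
\[
xP_\alpha=\sum_\beta\ell(\alpha,\beta;x)\,P_\beta\qquad(x\in H)\,.
\]
The argument of a form is written after a semicolon. These forms are non-negative on each $x_a$, they vanish unless $\alpha$ and $\beta$ are adjacent, and
\begin{equation}\label{eq:sym}
h_\beta\,\ell(\alpha,\beta)=h_\alpha\,\ell(\beta,\alpha)\,.
\end{equation}
For $\alpha\in\cD$, $|\mu|<N$ and $b\neq c$, we name them as follows:
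\[
g(\alpha)=\ell(\alpha,\alpha)\,,\qquad u_a(\mu)=\ell(\mu,\mu+\ea)\,,\qquad \phi_{bc}(\mu)=\ell(\mu+\eb,\mu+\ec)\,.
\]
Thus $\phi_{bc}(0)=p_{bc}$. By \eqref{eq:sym}, $\phi_{cb}(\mu)$ is a positive multiple of $\phi_{bc}(\mu)$, a fact that will be used without comment. By Lemma \ref{lem:lead}, $(u_a(\mu))_a$ is the basis dual to $(x_{a,\mu_a})_a$. In particular,
\begin{equation}\label{eq:axis}
u_a(k\ea)=\xi_a\,,\qquad u_b(k\ea)=\xi_b+\rho_{ab}(k)\,\xi_a\quad(b\neq a)\,.
\end{equation}

For linear forms $f,f'$, let $(f\wedge f')(x,x')=f(x)f'(x')-f(x')f'(x)$. \emph{Contracting} $f\wedge f'$ with $x$ gives the form $f(x)f'-f'(x)f$. Commutativity of $\cA$ implies
\begin{equation}\label{eq:comm}
\sum_\beta\ell(\alpha,\beta)\wedge\ell(\beta,\gamma)=0\qquad(\alpha,\gamma\in\cD)\,.
\end{equation}
Let $b,c,d$ be distinct and $|\nu|\leq N-2$. Take for $(\alpha-\nu,\gamma-\nu)$ the pairs $(2\eb,2\ec)$, $(\eb,2\ec)$, $(\eb,\ec+\ed)$ and $(2\eb,\ec+\ed)$. Then \eqref{eq:comm} becomes
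\begin{subequations}
\begin{align}
&\phi_{bc}(\nu+\eb)\wedge\phi_{bc}(\nu+\ec)=0\,,\label{R1}\\
&\phi_{bc}(\nu)\wedge u_c(\nu+\ec)=\phi_{bc}(\nu+\ec)\wedge u_c(\nu+\eb)\,,\label{R2}\\
&\phi_{bc}(\nu)\wedge u_d(\nu+\ec)+\phi_{bd}(\nu)\wedge u_c(\nu+\ed)\nonumber\\
&\qquad\qquad=\phi_{bc}(\nu+\ed)\wedge u_d(\nu+\eb)+\phi_{bd}(\nu+\ec)\wedge u_c(\nu+\eb)\,,\label{R3}\\
&\phi_{bc}(\nu+\eb)\wedge\phi_{bd}(\nu+\ec)+\phi_{bd}(\nu+\eb)\wedge\phi_{bc}(\nu+\ed)=0\,.\label{R4}
\end{align}
For $|\mu|<N$, the pair $(\alpha,\gamma)=(\mu,\mu+\ec)$ gives
\begin{multline}\label{R5}
u_c(\mu)\wedge\big(g(\mu+\ec)-g(\mu)\big)\\
+\sum_{d\neq c}\Big(u_d(\mu)\wedge\phi_{dc}(\mu)+\phi_{dc}(\mu-\ed)\wedge u_d(\mu-\ed+\ec)\Big)=0\,,
\end{multline}
and the pair $(\mu+\eb,\mu+\ec)$ gives
\begin{multline}\label{R6}
\big(g(\mu+\eb)-g(\mu+\ec)\big)\wedge\phi_{bc}(\mu)+\frac{h_{\mu+\eb}}{h_\mu}\,u_b(\mu)\wedge u_c(\mu)\\
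+\sum_{d\neq b,c}\Big(\phi_{bd}(\mu)\wedge\phi_{dc}(\mu)+\phi_{dc}(\mu+\eb-\ed)\wedge\phi_{bd}(\mu+\ec-\ed)\Big)\\
=\frac{h_{\mu+\eb+\ec}}{h_{\mu+\ec}}\,u_b(\mu+\ec)\wedge u_c(\mu+\eb)\,.
\end{multline}
\end{subequations}
The terms containing $-\ed$ are absent when $\mu_d=0$. The right-hand side of \eqref{R6} is zero when $|\mu|=N-1$.

\section{Rainbow triples}\label{sec:rainbow}

Three distinct colors $a,b,c$ form a \emph{rainbow triple} if $p_{abc}>0$. For the algebra $(A_i)$ of a scheme, this means that some triangle has its sides in the relations $\ea,\eb,\ec$. A pair of distinct colors is \emph{planar} if it lies in no rainbow triple. A color is \emph{isolated} if it lies in no rainbow triple. In this section we prove that there is no isolated color, and then that there is no planar pair.

\subsection{Propagation through the simplex}

The first lemma shows that the rainbow triples control the coefficients far from the origin.

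\begin{lemm}\label{lem:prop}
Let $a,b,c$ be distinct and $|\mu|<N$.
\begin{itemize}
\item[(i)] If $\supp\mu\subseteq\{b,c\}$, then $\phi_{bc}(\mu;x_a)\neq0$ if and only if $p_{abc}\neq0$.
\item[(ii)] If $\{a,b\}$ is planar, then $\phi_{bc}(\mu)$ and $\phi_{cb}(\mu)$ vanish on $x_{a,\mu_a}$.
\item[(iii)] If $p_{abc}>0$, then $x_{b,k}=x_b$ for all $k$.
\end{itemize}
\end{lemm}

\begin{proof}
Contracting \eqref{R2} with $z=x_{a,\nu_a}$ gives
\begin{equation}\label{eq:prop}
\phi_{bc}(\nu;z)\,u_c(\nu+\ec)=\phi_{bc}(\nu+\ec;z)\,u_c(\nu+\eb)\,.
\end{equation}
The same holds with $b$ and $c$ exchanged. So the vanishing of $\phi_{bc}(\nu;z)$ is unaffected when $\ec$ or $\eb$ is added to $\nu$. This proves (i).

We prove (ii) by induction on $|\mu|$, for all $c$ at once. The case $\mu=0$ is the hypothesis, and the cases $\mu_b>0$ and $\mu_c>0$ have just been treated. If $\mu=\nu+\ed$ with $d\neq a,b,c$, contract \eqref{R3} with $z$. The left-hand side vanishes by induction, and $u_d(\nu+\eb)$ and $u_c(\nu+\eb)$ are independent, so $\phi_{bc}(\mu;z)=0$. There remains $\mu=k\ea$ with $k\geq1$. By (i), the forms $\phi_{ac}(\mu)$ and $\phi_{ac}(\mu-\ea)$ vanish on $x_b$. Evaluating \eqref{R5} at $(x_b,x_{a,k})$ then leaves only $\phi_{bc}(\mu;x_{a,k})=0$.

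For (iii), assume that $x_{b,k}=x_b$ with $k\leq N-2$, and take $\nu=k\eb$. By (i), $r=\phi_{bc}(\nu;x_a)$ is positive. So \eqref{eq:prop} shows that $u_c(\nu+\eb)$ is proportional to $u_c(\nu+\ec)$, which vanishes on $x_b$. By \eqref{eq:axis}, $\rho_{bc}(k+1)=0$. Likewise $\rho_{ba}(k+1)=0$. For $d\neq a,b,c$, contracting \eqref{R3} with $x_a$ gives
\[
r\,u_d(\nu+\ec)+s\,u_c(\nu+\ed)=r'\,u_d(\nu+\eb)+s'\,u_c(\nu+\eb)\,,\qquad s\geq0\,.
\]
The value at $x_d$ shows that $r'\geq r>0$. The value at $x_b$ is $0=r'\rho_{bd}(k+1)$. Hence $x_{b,k+1}=x_b$.
\end{proof}

\subsection{Properties of a planar pair}

The next two lemmas use the boundary $|\alpha|=N$ of the simplex.

\begin{lemm}\label{lem:nonzero}
If $\{b,c\}$ is planar, $\supp\mu\subseteq\{b,c\}$ and $|\mu|<N$, then $\phi_{bc}(\mu)\neq0$.
\end{lemm}

\begin{proof}
Take a counterexample with $|\mu|$ maximal. Omitting the argument $\mu$, the left-hand side of \eqref{R6} is
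\[
W=\eta\,u_b\wedge u_c+\sum_{d\neq b,c}\phi_{bd}\wedge\phi_{dc}\,,\qquad\eta>0\,.
\]
We claim that $W\neq0$.

Suppose that one of the two colors is not isolated; by symmetry we may call it $c$. By Lemma \ref{lem:prop}, $x_{c,\mu_c}=x_c$ and every $\phi_{bd}$ vanishes on $x_c$. The form $u_b$ vanishes on all $x_d$ with $d\neq b$, so it is positive on $x_b$. Hence
\[
W(x_b,x_c)=\eta\,u_b(x_b)+\sum_{d\neq b,c}\phi_{bd}(x_b)\,\phi_{dc}(x_c)>0\,.
\]

Suppose that both colors are isolated. By Lemma \ref{lem:prop}(ii) we can write $\phi_{bd}=s_du_b+s_d'u_d$ and $\phi_{dc}=t_du_c+t_d'u_d$. If $W=0$, then $s_dt_d'=s_d't_d=0$ for all $d$, and $\eta+\sum_ds_dt_d=0$. For some $d$ we thus have $s_dt_d<0$ and $s_d'=t_d'=0$. This is impossible, because $\phi_{bd}=s_du_b$, $\phi_{dc}=t_du_c$, $u_b$ and $u_c$ are all non-negative on the $x_a$. The claim is proved.

By \eqref{R6}, it follows that $|\mu|\leq N-2$ and that $u_b(\mu+\ec)$ and $u_c(\mu+\eb)$ are independent. By \eqref{R2} and the maximality of $\mu$, the forms $\phi_{cb}(\mu+\eb)$ and $\phi_{bc}(\mu+\ec)$ are nonzero multiples of these two forms, respectively. This contradicts \eqref{R1}.
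\end{proof}

\begin{lemm}\label{lem:planar}
Let $\{b,c\}$ be planar. Then
\begin{itemize}
\item[(i)] $p_{bbc}+\rho_{bc}>0$;
\item[(ii)] $\phi_{bc}(\ec;x_b)>0$, and $\phi_{bc}(\ec;x_{c,1})=\lambda\,p_{ccb}$ for some $\lambda>0$.
\end{itemize}
\end{lemm}

\begin{proof}
Suppose that $p_{bbc}=\rho_{bc}=0$. For $k\leq N-2$, the form $u_c(k\ec+\eb)$ vanishes on $x_{b,1}$ and on the $x_d$ with $d\neq b,c$, hence on $x_b$. Contracting \eqref{R2} at $\nu=k\ec$ with $x_b$, we find by induction that $\phi_{bc}(k\ec;x_b)=0$ for all $k<N$. The forms $u_c(k\ec)$ and $\phi_{cd}(k\ec)$, $d\neq b,c$, also vanish on $x_b$, by \eqref{eq:axis} and Lemma \ref{lem:prop}(i). Taking $k=N-1$, we see that $x_bP_{N\ec}$ is a multiple of $P_{N\ec}$. This contradicts the connectedness of $B_{\eb}$ and proves (i).

The form $\psi=\phi_{bc}(\ec)$ is nonzero by Lemma \ref{lem:nonzero}, and it vanishes on the $x_d$ with $d\neq b,c$. Relation \eqref{R2} at $\nu=0$, evaluated at $(x_b,x_c)$, reads
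\[
p_{bbc}=\psi(x_b)-\rho_{bc}\,\psi(x_c)=\psi(x_{b,1})\,.
\]
If $\psi(x_b)=0$, then $\psi(x_c)>0$, and so $p_{bbc}=\rho_{bc}=0$, against (i). Exchanging $b$ and $c$ gives $p_{ccb}=\phi_{cb}(\eb;x_{c,1})$. Finally, $\psi$ is a positive multiple of $\phi_{cb}(\eb)$ by \eqref{R1} and Lemma \ref{lem:nonzero}.
\end{proof}

\subsection{Absence of isolated colors}

We come to the analog of Gallai's theorem. This is where a third color is first needed.

\begin{prop}\label{prop:isol}
No color is isolated.
\end{prop}

\begin{proof}
Suppose that $a$ is isolated, and let $c\neq a$. We may assume that $p_{cca}>0$. Indeed, if $p_{cca}=0$, then $p_{aac}>0$ by Lemma \ref{lem:nonzero} and $\rho_{ca}>0$ by Lemma \ref{lem:planar}(i). In that case $c$ is isolated by Lemma \ref{lem:prop}(iii), and we exchange $a$ and $c$. Let $b$ be a third color.

Write \eqref{R3} at $\nu=0$ with $(a,b,c)$ in place of $(b,c,d)$, and evaluate it at $(x_a,x_c)$ using \eqref{eq:axis}. The result is
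\[
\phi_{ab}(\ec;x_a)=p_{aab}+\rho_{ab}\,\phi_{ac}(\eb;x_c)+\rho_{cb}\,p_{aac}+\rho_{ac}\,\phi_{ab}(\ec;x_c)\,.
\]
This identity holds for any three distinct colors, and all its terms are non-negative. Applied to $(c,a,b)$, it gives $\phi_{ca}(\eb;x_c)\geq p_{cca}>0$, so $\phi_{ac}(\eb;x_c)>0$. Since $p_{aab}+\rho_{ab}>0$, we deduce that $\phi_{ab}(\ec;x_a)>0$.

In the rest of the proof, all the forms $\phi$ are taken at $\mu=\ec$. By what precedes and by Lemma \ref{lem:planar}(ii) for the pair $\{a,c\}$,
\[
s=\phi_{ba}(x_a)>0\,,\qquad t=\phi_{ac}(x_a)>0\,,\qquad\phi_{ac}(x_{c,1})>0\,.
\]
Contract \eqref{R6} with $x_a$. The forms $u_b$ and $u_c$ in this relation vanish on $x_a$. By Lemma \ref{lem:prop}(ii), so do $\phi_{bc}$ and, for $d\neq a$, the forms $\phi_{bd}$ and $\phi_{dc}$. We obtain
\begin{equation}\label{eq:key}
\theta\,\phi_{bc}=s\,\phi_{ac}-t\,\phi_{ba}\qquad\text{for some }\theta\in\bR\,.
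\end{equation}
Since $a$ is isolated, Lemma \ref{lem:prop}(ii) also shows that $\phi_{ac}$ is a combination of $u_a(\ec)$ and $u_c(\ec)$, and that $\phi_{ba}$ is a combination of $u_a(\ec)$ and $u_b(\ec)$. The values of \eqref{eq:key} at $x_{c,1}$, at $x_b$ and at $x_d$, for $d\neq b,c$, therefore satisfy
\[
\theta\,\phi_{bc}(x_{c,1})>0\,,\qquad\theta\,\phi_{bc}(x_b)\leq0\,,\qquad\theta\,\phi_{bc}(x_d)=0\,.
\]
The first and third relations, with Lemma \ref{lem:prop}(i), show that $\{b,c\}$ is planar. Lemma \ref{lem:planar}(ii) then gives $\phi_{bc}(x_{c,1})\geq0$ and $\phi_{bc}(x_b)>0$. So the first relation forces $\theta>0$ and the second forces $\theta\leq0$, a contradiction.
\end{proof}

\subsection{Absence of planar pairs}

By Proposition \ref{prop:isol} and Lemma \ref{lem:prop}(iii), all the $\rho_{ab}(k)$ vanish. Hence $u_a(\mu)=\xi_a$ for $|\mu|<N$, and
\begin{equation}\label{eq:xx}
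x_ax_b=P_{\ea+\eb}+\sum_cp_{abc}\,x_c+\delta_{ab}\,.
\end{equation}
Let $a\neq c$, where $a=b$ is allowed. Contracting \eqref{R2} with $x_a$ shows that $\phi_{bc}(\mu;x_a)$ does not depend on $\mu_c$. Contracting \eqref{R3} with $x_a$ shows that it does not depend on $\mu_d$ for $d\neq a,b,c$. Thus
\begin{equation}\label{eq:dep}
\text{for $a\neq c$, the number $\phi_{bc}(\mu;x_a)$ depends only on $\mu_a$ and $\mu_b$.}
\end{equation}
Lemma \ref{lem:planar}(i) now says that $p_{bbc}>0$ for every planar pair $\{b,c\}$.

\begin{lemm}\label{lem:escape}
Let $S$ be a set consisting of one color, or a planar pair. Then $p_{aac}>0$ for some $a\in S$ and $c\notin S$.
\end{lemm}

\begin{proof}
Suppose not. Fix $a\in S$ and let $c\notin S$. As $p_{aac}=0$, the pair $\{a,c\}$ is not planar, so $\phi_{ac}(k\ea+\ec)\neq0$ for $k\leq N-2$ by Lemma \ref{lem:prop}(i). By \eqref{R1}, $\phi_{ac}((k+1)\ea)$ is a multiple of this form. Since $\phi_{ac}(\mu;x_a)$ depends only on $\mu_a$ and is zero for $\mu_a=0$, it is zero for all $\mu$ by induction. If $S=\{a,b\}$, then $\phi_{bc}(\mu;x_a)=0$ as well, by Lemma \ref{lem:prop}(ii). So multiplication by $x_a$ preserves the span of the $P_\alpha$ with $\supp\alpha\subseteq S$. Since $M\geq 3$, this contradicts connectedness.
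\end{proof}

\begin{prop}\label{prop:noplanar}
Every pair of colors lies in a rainbow triple.
\end{prop}

\begin{proof}
Suppose that $\{a,b\}$ is planar, so that $p_{aab}>0$ and $p_{bba}>0$. For $c\neq a,b$, expand the equality $\tau(x_ax_b\cdot x_ax_c)=\tau(x_a^2\cdot x_bx_c)$ by means of \eqref{eq:xx}:
\[
p_{aab}\,(p_{aac}-p_{bbc})=\sum_{d\neq a,b}p_{aad}\,p_{bcd}\geq0\,.
\]
Exchanging $a$ and $b$ gives the opposite inequality between $p_{aac}$ and $p_{bbc}$. So these numbers are equal, and the sum vanishes for every $c\neq a,b$. By Lemma \ref{lem:escape}, there is a color $d\neq a,b$ with $p_{aad}>0$. Then $p_{bcd}=0$ for all $c\neq a,b$, including $c=d$. As $p_{abd}=0$ too, $\{b,d\}$ is a planar pair with $p_{ddb}=0$. This is impossible.
\end{proof}

\section{Resolution of the constraints}\label{sec:rec}

We now compute all the forms $\ell(\alpha,\beta)$. For distinct $a,b,c$ and $1\leq k<N$, relation \eqref{R5} at $\mu=k\ea$, evaluated at $(x_a,x_b)$, gives
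\begin{equation}\label{eq:step}
\phi_{bc}(k\ea;x_a)=\phi_{ac}(k\ea;x_b)-\phi_{ac}((k-1)\ea;x_b)\,.
\end{equation}

\subsection{Degree two}

\begin{lemm}\label{lem:two}
There is a number $\omega>0$ such that $h_\alpha=\alpha!\,\omega$ for $|\alpha|=2$. Moreover, $\phi_{bc}(\mu)=(\mu_b+1)\,p_{bc}$ for $|\mu|\leq1$.
\end{lemm}

\begin{proof}
By \eqref{eq:dep}, $\phi_{bc}(\ec)$ agrees with $p_{bc}$ on every $x_d$ with $d\neq c$, and $\phi_{cb}(\eb)$ agrees with it on every $x_d$ with $d\neq b$. These two forms are proportional by \eqref{R1}, and they take the same nonzero value on some $x_d$ by Proposition \ref{prop:noplanar}. So both are equal to $p_{bc}$. With \eqref{eq:sym},
\begin{equation}\label{eq:two1}
\phi_{bc}(\ec)=p_{bc}\,,\qquad\phi_{bc}(\eb)=\frac{h_{2\eb}}{h_{\eb+\ec}}\,p_{bc}\,.
\end{equation}
For distinct $a,b,c$, relations \eqref{eq:step} and \eqref{eq:dep} now give
\[
\phi_{bc}(\ea;x_a)=\Big(\frac{h_{2\ea}}{h_{\ea+\ec}}-1\Big)p_{abc}\,,\qquad\phi_{bc}(\ea;x_d)=p_{bcd}\quad(d\neq a,c)\,.
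\]
Evaluate the relation $h_{\ea+\ec}\,\phi_{bc}(\ea)=h_{\ea+\eb}\,\phi_{cb}(\ea)$ at $x_d$, where $\{b,c,d\}$ is a rainbow triple. Whether $d=a$ or not, we find $h_{\ea+\eb}=h_{\ea+\ec}$. So all the $h_{\ea+\eb}$ with $a\neq b$ have a common value $\omega$, and
\begin{equation}\label{eq:two2}
\phi_{bc}(\ea)=\phi_{cb}(\ea)=p_{bc}+\sigma_a\,p_{abc}\,\xi_a\,,\qquad\sigma_a=\frac{h_{2\ea}}{\omega}-2\,.
\end{equation}

It remains to show that the $\sigma_a$ vanish. For a rainbow triple $\{b,c,d\}$, substituting \eqref{eq:two1} and \eqref{eq:two2} in \eqref{R4} at $\nu=0$ yields
\[
\sigma_c\,p_{bc}\wedge\xi_c+\sigma_d\,p_{bd}\wedge\xi_d=0\,.
\]
The value at $(x_d,x_c)$ gives $\sigma_c=\sigma_d$, and the value at $(x_b,x_c)$ gives $\sigma_c\,p_{bbc}=0$. By Proposition \ref{prop:noplanar}, all the $\sigma_a$ are equal and $\sigma_c\,p_{bbc}=0$ for all $b\neq c$. By Lemma \ref{lem:escape}, one of these $p_{bbc}$ is positive.
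\end{proof}

\subsection{A model solution}

Put $\kappa=1-\omega$. By \eqref{eq:xx} and Lemma \ref{lem:two},
\[
\tau(x_ax_bx_cx_d)=\omega\,(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})+\kappa\,\delta_{ab}\delta_{cd}+\sum_ep_{abe}\,p_{cde}\,.
\]
Hence
\begin{equation}\label{eq:assoc}
\kappa\,\delta_{ab}\delta_{cd}+\sum_ep_{abe}\,p_{cde}\quad\text{is symmetric in $a,b,c,d$.}
\end{equation}
Equivalently, the commutative algebra $\cY$ with basis $y_0=1,y_1,\dots,y_M$ and product
\begin{equation}\label{eq:Y}
y_ay_b=\kappa\,\delta_{ab}+\sum_cp_{abc}\,y_c
\end{equation}
is associative.

We do not know yet that $\kappa=1/N$, so we compare $\cA$ with an infinite version of \eqref{eq:ext}. On $\bR[z_1,\dots,z_M]$, let $\Theta=\sum_az_a\partial_a$ and define
\[
F_a=\sum_{b,c}p_{abc}\,z_c\,\partial_b\,,\qquad L_a=(1-\kappa\Theta)\,\partial_a\,,\qquad X_a=z_a+F_a+L_a\,.
\]
The operators $X_a$ commute. Indeed, $[F_a,z_b]$ and $[F_a,L_b]$ are symmetric in $a$ and $b$, and by \eqref{eq:assoc},
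\[
[F_a,F_b]=\kappa\,(z_b\partial_a-z_a\partial_b)=-[L_a,z_b]-[z_a,L_b]\,.
\]
Define forms $\ell^\circ$ on $H$ by $X_az^\alpha=\sum_\beta\ell^\circ(\alpha,\beta;x_a)\,z^\beta$. They satisfy \eqref{eq:comm} and \eqref{eq:sym} on $\bZ_{\geq0}^M$, with
\[
u^\circ_a(\mu)=\xi_a\,,\qquad\phi^\circ_{bc}(\mu)=(\mu_b+1)\,p_{bc}\,,\qquad h^\circ_\alpha=\alpha!\prod_{k=0}^{|\alpha|-1}(1-k\kappa)\,.
\]
For this model, the right-hand side of \eqref{R6} is
\begin{equation}\label{eq:rhs}
(\mu_b+1)\big(1-(|\mu|+1)\kappa\big)\,\xi_b\wedge\xi_c\,.
\end{equation}

\subsection{Higher degrees}

\begin{prop}\label{prop:all}
One has $h_\alpha=h^\circ_\alpha$ and $\ell(\alpha,\beta)=\ell^\circ(\alpha,\beta)$ for all $\alpha,\beta\in\cD$. Moreover, $\kappa=1/N$.
\end{prop}

\begin{proof}
Call a quantity \emph{correct} if it has the same value as in the model, and call a point of $\cD$ \emph{mixed} if its support has at least two elements. Everything is correct for $|\alpha|,|\beta|\leq1$. Let $2\leq n\leq N$, and assume that everything is correct for $|\alpha|,|\beta|\leq n-1$. We treat the degree $n$ in four steps. For $n=2$, the conclusions of the first three are given by Lemma \ref{lem:two}, so in those steps we assume $n\geq3$.

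\emph{Step 1: $h_\alpha$ for mixed $\alpha$.} Write $\alpha=\mu+\eb+\ec$ with $b\neq c$ and $|\mu|=n-2$. The left-hand side of \eqref{R6} is correct, hence so is $h_\alpha$.

\emph{Step 2: the forms $\phi$ between mixed points.} Let $|\mu|=n-1$, with $\mu+\eb$ and $\mu+\ec$ mixed. By Step 1 and \eqref{eq:sym}, $\phi_{bc}(\mu;x_a)$ is correct if and only if $\phi_{cb}(\mu;x_a)$ is. By \eqref{eq:dep} and the induction hypothesis, the first is correct if $a\neq c$ and $\supp\mu\not\subseteq\{a,b\}$, and the second is correct if $a\neq b$ and $\supp\mu\not\subseteq\{a,c\}$. The only case left is $\mu=(n-1)\ea$ with $a\neq b,c$. In this case we know that $\phi_{bc}(\mu)=p_{bc}+t\,\xi_a$ for some $t$. For $\nu=(n-2)\ea$, relation \eqref{R4} gives
\[
\phi_{ba}(\nu+\eb)\wedge\phi_{bc}(\mu)+\phi_{bc}(\nu+\eb)\wedge\phi_{ba}(\nu+\ec)=0\,.
\]
The points $\nu+\eb$ and $\nu+\ec$ are mixed, so the three forms other than $\phi_{bc}(\mu)$ are correct. Subtracting the same relation for the model, we get $t\,p_{ab}\wedge\xi_a=0$. By Proposition \ref{prop:noplanar}, $t=0$.

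\emph{Step 3: the points $n\ea$.} Let $\mu=(n-1)\ea$ and $c\neq a$. Choose $b$ such that $\{a,b,c\}$ is a rainbow triple. By \eqref{eq:step} and Step 2, $\phi_{ac}(\mu;x_b)=n\,p_{abc}$. By \eqref{R1} at $\nu=(n-2)\ea$ and Step 2, $\phi_{ac}(\mu)$ is a multiple of $p_{ac}$. So $\phi_{ac}(\mu)=n\,p_{ac}$ is correct. On the other hand, $\phi_{ca}(\mu;x_b)=p_{abc}$ by \eqref{eq:dep}. Then \eqref{eq:sym} gives $h_{n\ea}=n\,h_{\mu+\ec}$, which is correct. All the $h_\alpha$ of degree $n$ are now correct. By \eqref{eq:sym}, so are all the $\ell(\alpha,\beta)$ with $\alpha\neq\beta$ and $|\alpha|,|\beta|\leq n$.

\emph{Step 4: the forms $g(\alpha)$.} Let $|\alpha|=n$. Relation \eqref{R5} at $\mu=\alpha-\ec$ shows that $\xi_c\wedge(g(\alpha)-g^\circ(\alpha))=0$ for every $c\in\supp\alpha$. So $g(\alpha)$ is correct if $\alpha$ is mixed, and $g(n\ea)=g^\circ(n\ea)+t\,\xi_a$ for some $t$. Take a rainbow triple $\{a,b,c\}$, and compare \eqref{R6} for the colors $a,b$ and $\mu=(n-1)\ea$ with the same relation for the model. We find that $t\,\xi_a\wedge p_{ab}$ is a multiple of $\xi_a\wedge\xi_b$. The value at $(x_a,x_c)$ gives $t=0$.

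This completes the induction. Finally, take $|\mu|=N-1$ in \eqref{R6}. The left-hand side is correct and the right-hand side is zero. So \eqref{eq:rhs} vanishes, which means that $\kappa=1/N$.
\end{proof}

Since $\kappa=1/N>0$, the algebra $\cY$ defined by \eqref{eq:Y} is a table algebra. By Proposition \ref{prop:all}, the $P_\alpha$ satisfy \eqref{eq:ext}. As the $x_a$ generate $\cA$, the linear map $P_\alpha\mapsto\alpha!\,m_\alpha(y)$ is an isomorphism of algebras. We have proved the following result.

\begin{theo}\label{thm:alg}
Let $M\geq3$ and $N\geq2$. Every connected table algebra of type $A_M$ on $\cD$ is isomorphic to $S^N(\cY)$ for a table algebra $\cY$ of dimension $M+1$. The isomorphism sends each $B_\alpha$ to a positive multiple of $m_\alpha(y)$.
\end{theo}

\section{Classification of the schemes}\label{sec:class}

In this section we prove Theorem \ref{thm:main}. Suppose that $\fX$ satisfies (a) or (b). The corresponding table algebra $(B_\alpha)$ is connected, so Theorem \ref{thm:alg} applies. Let $Y=(Y_0,\dots,Y_M)$ be the standard basis of $\cY$. The bases $(B_\alpha)$ and $(m_\alpha(Y))$ are both standard, hence
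\begin{equation}\label{eq:BY}
B_\alpha=m_\alpha(Y)\,.
\end{equation}
Let $\chi_0,\dots,\chi_M$ be the characters of $\cY$, and let $\pi=(\pi_0,\dots,\pi_M)$ be its primitive idempotents. Put $n_a=\chi_0(Y_a)$ and $v=1+n_1+\dots+n_M$. By \eqref{eq:idem},
\begin{equation}\label{eq:pi0}
v\,\pi_0=Y_0+Y_1+\dots+Y_M\,.
\end{equation}

\subsection{Equivalence of the $P$- and $Q$-polynomial properties}

Denote by $*$ the other product of the scheme, rescaled so that the $B_\alpha$ are its primitive idempotents. By \eqref{eq:BY}, it is the product induced on symmetric tensors by the rule $Y_i*Y_j=\delta_{ij}Y_i$ on $\cY$, whose unit is $v\pi_0$. The other basis of the scheme consists, up to a common positive factor, of the primitive idempotents of $S^N(\cY)$. These are the $m_\beta(\pi)$, $\beta\in\cD$.

So, up to scaling, the other table algebra of $\fX$ is the $N$-th symmetric power of $(\cY,*)$ with the basis $m_\beta(v\pi)$. By Remark \ref{rem:ii}, it is of type $A_M$ on $\cD$. This proves that (a) and (b) are equivalent.

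\subsection{Reconstruction of the scheme}

We use the following theorem of Egawa \cite{Ega}, due to Shrikhande \cite{Shr} for $N=2$ (see also \cite[Section 9.2]{BCN}): \emph{for $v\neq4$, a distance-regular graph with the intersection numbers of the Hamming graph $H(N,v)$ is isomorphic to $H(N,v)$.}

\begin{proof}[Proof that (a) implies (c)]
Here $A_\alpha=m_\alpha(Y)$. By Lemma \ref{lem:escape}, $Y_a^2-n_a$ is a nonzero combination of $Y_1,\dots,Y_M$ with non-negative coefficients. Applying $\chi_0$ gives $n_a>1$, and so $v>M+1\geq4$.

By \eqref{eq:pi0}, the element $Z=Y_1+\dots+Y_M$ satisfies $Z^2=(v-1)+(v-2)Z$. The matrix $D_k=\sum_{|\alpha|=k}A_\alpha$ is the sum of the tensors with $k$ factors $Z$ and $N-k$ factors $1$. Therefore
\[
D_1D_k=(k+1)\,D_{k+1}+k(v-2)\,D_k+(N-k+1)(v-1)\,D_{k-1}\,.
\]
It follows that $v$ is an integer, and that the graph $D_1$ is distance-regular, with distance matrices $D_k$ and the intersection numbers of $H(N,v)$. By Egawa's theorem, we may assume that $X=\Omega^N$ with $|\Omega|=v$, and that $D_1$ joins the words which differ in one position.

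Give an edge the color $a$ if it lies in the relation $\ea$. The only term of degree $|\alpha|+1$ in $A_{\ea}A_\alpha$ is a multiple of $A_{\alpha+\ea}$. So the relation between two words is the sum of the vectors $\ea$ over the edges of any shortest path joining them. Consider a square of the Hamming graph spanned by two different positions, with successive colors $a,b,c,d$. Its two diagonals give $\ea+\eb=\ec+\ed$ and $\eb+\ec=\ed+\ea$, whence $a=c$ and $b=d$. Consequently, the color of an edge in position $i$ depends only on the two letters in that position. This defines symmetric $0/1$ matrices $A^{(i)}_0=I,A_1^{(i)},\dots,A_M^{(i)}$ on $\Omega$, with sum $J$, for which \eqref{eq:extA} holds.

We check that these matrices form a scheme. The common neighbors of two words that differ only in position $i$ differ from them only in that position. Hence, for two letters joined by the color $c$, the corresponding entry of $A^{(i)}_aA^{(i)}_b$ is the coefficient of $A_{\ec}$ in $A_{\ea}A_{\eb}$. This is the coefficient of $Y_c$ in $Y_aY_b$. Summing over $b$ and using $Y_a\pi_0=n_a\pi_0$ with \eqref{eq:pi0}, we see that every row sum of $A^{(i)}_a$ is $n_a$. So the $A_a^{(i)}$ form a scheme $\fY_i$ whose intersection numbers are the structure constants of $Y$. The connected graph $A_{\ea}$ is the Cartesian product of the graphs $A^{(i)}_a$, so each $\fY_i$ is primitive.
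\end{proof}

\begin{proof}[Proof that (c) implies (a)]
An extension is $P$-polynomial of type $A_M$ by Remark \ref{rem:ii}, so only primitivity has to be checked. In a primitive scheme with at least two classes, every graph $A_a$ is connected and not bipartite. Hence $|\chi_j(Y_a)|<n_a$ for $a,j\neq0$. Let $\alpha,\beta\neq0$, and fix a word $j_1\dots j_N$ in which each $j$ occurs $\beta_j$ times. The eigenvalue of $A_\alpha$ on $m_\beta(\pi)$, divided by the valency of $A_\alpha$, is the average of $\prod_i\chi_{j_i}(Y_{a_i})/\chi_0(Y_{a_i})$ over the words of \eqref{eq:extA}. Some word has $a_i\neq0$ in a position where $j_i\neq0$, so this average is less than $1$. Thus the valency of $A_\alpha$ is a simple eigenvalue, and $A_\alpha$ is connected.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Let us remark that, in (a) and (b), primitivity was used only through the connectedness of the $M$ generators.

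\subsection{Polynomials of Griffiths type}

The eigenvalue $K_\alpha(\beta)$ of $A_\alpha=m_\alpha(Y)$ on $E_\beta=m_\beta(\pi)$ is obtained by expanding $(s_0Y_0+\dots+s_MY_M)^{\otimes N}$, as in \cite{God}:
\begin{equation}\label{eq:gen}
\sum_{\alpha\in\cD}K_\alpha(\beta)\,s_0^{\alpha_0}\cdots s_M^{\alpha_M}=\prod_{j=0}^M\Big(\sum_{i=0}^M\chi_j(Y_i)\,s_i\Big)^{\beta_j}\,.
\end{equation}
This is the generating function of the Griffiths polynomials \cite{Gri,MT}.

The $A_M$-Leonard pair of the scheme \cite[Theorem 7.3]{BKZZ2} acts on the principal module of the Terwilliger algebra, which we identify with the complexification of $S^N(\cY)$. It is spanned on one side by the multiplications by the $A_{\ea}$, and on the other by the entrywise multiplications by the $E_{\ea}$. These operators come from the action of $\mathfrak{gl}(\cY)$ on symmetric tensors. Together with the identity, they span the images of the two Cartan subalgebras which are diagonal in the bases $\pi$ and $Y$. This is the construction of \cite{IT,Ili}.

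\begin{coro}
Let $M\geq3$, and let $\fX$ be a primitive scheme which is $P$-polynomial or $Q$-polynomial of type $A_M$. Then its eigenvalues are the Griffiths polynomials \eqref{eq:gen}. Up to adding scalar operators, its $A_M$-Leonard pair consists of two Cartan subalgebras of $\mathfrak{sl}_{M+1}$ acting on the homogeneous polynomials of degree $N$.
\end{coro}

\section{Examples outside the classification}\label{sec:ex}

\subsection{Rank two}

The bound $M\geq3$ cannot be lowered. Let $X$ be the set of totally isotropic subspaces of dimension $N$ in a symplectic space of dimension $2n$ over $\mathbb{F}_q$, with $n\geq2N$. By Witt's theorem, the orbits of the symplectic group on the pairs $(U,V)$ are labeled by
\[
\alpha_0=\dim(U\cap V)\,,\qquad\alpha_1=N-\dim(U^\perp\cap V)\,,\qquad\alpha_2=N-\alpha_0-\alpha_1\,.
\]
They form a scheme, whose bivariate $P$-polynomial structure was found in \cite{BCPVZ}. It is primitive, because the stabilizer of $U$ is a maximal parabolic subgroup.

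This scheme is $P$-polynomial of type $A_2$. The $\alpha_i$ are the dimensions of the successive quotients of the filtration induced on $V$ by $U\subset U^\perp$. Passing to a hyperplane of $V$ lowers exactly one of them by $1$, which gives condition (i) of Definition \ref{def:type}. A step from $\alpha$ to $\alpha+\epsilon_2$ replaces a vector of $U$ by a vector of $U^\perp$, so it cannot have the color $1$. In a symplectic basis adapted to $U$ and $V$, replace a basis vector of $U\cap V$ by its partner, or by a vector of an unused hyperbolic pair. This gives a step of color $1$ to $\alpha+\epsilon_1$, or a step of color $2$ to $\alpha+\epsilon_2$. Condition (ii) follows from Remark \ref{rem:ii}.

For $q=2$, $N=2$ and $n=4$, one has $|X|=5355$. This is not a square, so the scheme is not an extension of length $2$.

\subsection{Imprimitive schemes}

Primitivity cannot be dropped. Take a scheme with $M-1$ classes on $v$ letters, and let $X$ be the set of words of length $n\geq2N$ with $N$ letters and $n-N$ blanks. For two words, let $\alpha_a$, for $a<M$, count the positions where both have letters and these are in the relation $a$. Let $\alpha_M$ count the positions where only the second word has a letter. This is a generalized Johnson scheme \cite{CST,BKZZ1,Kur}.

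A step changes or moves a single letter, which gives condition (i). The matrices of Remark \ref{rem:ii} are triangular with nonzero diagonal, so the scheme is $P$-polynomial of type $A_M$. Its size $\binom nNv^N$ is in general not an $N$-th power. The non-binary Johnson schemes, which motivated the factorized Leonard pairs of \cite{CZ}, are the case $M=2$.

\section{Outlooks}\label{sec:out}

Among the higher ranks, only $M=2$ remains open for primitive symmetric schemes of type $A_M$. There are no rainbow triples in this case, and the constraints of Section \ref{sec:def} have more solutions. It would be interesting to know whether, for large $N$, the only primitive $P$-polynomial examples are the extensions of strongly regular graphs and the schemes on the subspaces of a given dimension of a polar space.

Connectedness entered the proof of Theorem \ref{thm:alg} only in Lemmas \ref{lem:planar} and \ref{lem:escape}. Lemmas \ref{lem:prop} and \ref{lem:nonzero} hold without it, and could serve to decompose an imprimitive scheme of type $A_M$ into extensions and pieces of small rank.

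Finally, one can ask for the same rigidity for non-symmetric commutative schemes, for the polyhedral domains of \cite{Zhu}, and for the other root systems suggested in \cite{IT,CZ}. Our argument uses the symmetry \eqref{eq:sym} and the face $|\alpha|=N$ of the simplex, so it does not apply to these cases as it stands.

\end{document}
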